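\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newcommand{\y}{y_{1:n}}
\newcommand{\dt}{\,\mathrm{d}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\post}{\Pi_n^{(\tau)}}
\newcommand{\pred}{p_n^{(\tau)}}

\title{A short proof that power posteriors predict like the plug-in}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the total variation bound of McLatchie, Fong, Frazier and Knoblauch between the power posterior predictive and the plug-in predictive.
The proof bounds the predictive probability of a single event from below, and recovers their constants with room to spare.
\end{abstract}

\section{Introduction}

Raising the likelihood to a power is a common way of protecting Bayesian inference against a misspecified model \citep{grunwald2017,holmes2017,bhattacharya2019}.
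Given data $\y$, a model $f_\theta$, a prior $\pi$ and a \textit{temperature} $\tau>0$, the resulting \textit{power posterior} is
\begin{equation*}
    \mathrm{d}\post(\theta)\propto f_\theta(\y)^\tau\dt\pi(\theta).
\end{equation*}
The main result of \citet[Lemma 1]{mclatchie2025} says that, once this posterior concentrates, its predictive is close in total variation to the plug-in predictive, whatever the value of $\tau$ in a positive compact interval.
Related merging results in the tradition of \citet{blackwell1962} were obtained, without rates, for approximate Bayesian computation by \citet{frazier2019} and for Gibbs and variational posteriors by \citet{frazier2021}.
More recently, \citet{ray2026} studied the posterior itself when the temperature is estimated from the data.

That a posterior mean inherits the concentration of the posterior is classical; see \citet{ghosal2000}, \citet[Proposition 4.2.1]{ghosh2003} and \citet[Theorem 8.8]{ghosal2017}.
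The standard argument applies Jensen's inequality to a bounded convex distance, and then splits the parameter space into a ball and its complement.
\citet{mclatchie2025} carry this out for the squared Hellinger distance and convert the outcome to total variation.
We know of no other proof of their bound in the literature.

In the remainder, we prove the bound without estimating any intermediate distance to the posterior predictive.
We fix an event, discard the parameters outside the ball, and note that each remaining parameter gives the event almost as much probability as the plug-in does.
The ingredients are not new.
The argument is a one-sided, event-by-event form of the classical one, which would also reach our bound if it were run in total variation.
Discarding the complement of the ball is how \citet{mclatchie2025} begin the proof of their separate Kullback--Leibler bound.
What we add is a complete proof of their main result in a few lines, which also removes a loss in the constants of the original argument.
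References to their statements and proofs are to the arXiv version.

\section{Predictives, one event at a time}

\subsection{Setting}

Let $f_\theta(\cdot\mid\y)$ be the model's density for the next observation with respect to Lebesgue measure $\lambda$.
We suppress the conditioning on $\y$ and write $f_\theta$ for this density from now on.
The \textit{posterior predictive} is $\pred=\int f_\theta\dt\post(\theta)$, and the \textit{plug-in predictive} is $f_{\hat\theta_n}$, where $\hat\theta_n$ maximises the likelihood.
The data have law $\mathbb{P}$, which need not belong to the model, and $\theta^\star$ maximises the limit of the average log-likelihood.

Denote by $F_\theta(B)$ and $P_n^{(\tau)}(B)$ the probabilities that $f_\theta$ and $\pred$ give to a measurable set $B$.
For densities $f$ and $g$ with laws $F$ and $G$, passing to complements shows that total variation is a one-sided supremum:
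\begin{equation}\label{eq:tv}
    \tv(f,g)=\frac12\int|f-g|\dt\lambda=\sup_B\,\{F(B)-G(B)\}.
\end{equation}
A lower bound on $P_n^{(\tau)}(B)$ is therefore all that we need.

\subsection{Two-point example}\label{sec:example}

A small example shows what is gained by working with events.
Let $\Theta=\{0,1\}$ carry the uniform prior, let $f_0$ and $f_1$ be uniform on $[0,1]$ and $[0,2]$, and draw the observations independently from $f_0$.
Almost surely, $\hat\theta_n=\theta^\star=0$ and the posterior mass of $\theta=1$ is $w=(1+2^{n\tau})^{-1}$.
Hence
\begin{equation*}
    \tv(f_0,\pred)=\frac w2,
    \qquad
    \int\big\{f_0^{1/2}-(\pred)^{1/2}\big\}^2\dt\lambda=2-2\Big(1-\frac w2\Big)^{1/2}\ge\frac w2 .
\end{equation*}
The stray posterior mass costs order $w$ in total variation, but order $w^{1/2}$ in Hellinger distance.
Bounding the first by the second thus loses a square root.

\section{The plug-in bound follows from a single truncation}

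\subsection{Technical results}

Let $d$ be a divergence on $\Theta$, fix $0<\underline\tau<\overline\tau<\infty$, and put
\begin{equation*}
    h(\theta)=\Big\{\int\big(f_\theta^{1/2}-f_{\theta^\star}^{1/2}\big)^2\dt\lambda\Big\}^{1/2}.
\end{equation*}
We work under the two assumptions of \citet{mclatchie2025}.

\begin{assumption}\label{ass:lip}
For some $\varepsilon>0$ there is a constant $M_\varepsilon\in(0,\infty)$ such that, for all data and whenever $d(\theta,\theta^\star)\le\varepsilon$,
\begin{equation}\label{eq:lip}
    h(\theta)^2\le M_\varepsilon\, d(\theta,\theta^\star)^2 .
\end{equation}
\end{assumption}

\begin{assumption}\label{ass:conc}
There are $C>0$ and positive sequences $\varepsilon_n,\nu_n\to0$, with $n\varepsilon_n^2/M_{\varepsilon_n}\to\infty$ and $M_{\nu_n}\ll\nu_n$, for which the following hold.
For $K$ sufficiently large,
\begin{equation*}
    \post\{\theta:d(\theta,\theta^\star)>K\varepsilon_n\}\le\exp(-Cn\tau\varepsilon_n^2K^2)
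\end{equation*}
with $\mathbb{P}$-probability at least $1-\exp(-Cn\tau\varepsilon_n^2K^2)$.
Moreover, $d(\hat\theta_n,\theta^\star)\le\nu_n/M_{\nu_n}^{1/2}$ with $\mathbb{P}$-probability at least $1-\nu_n$.
\end{assumption}

We read these assumptions exactly as the original proof does:
\begin{enumerate}
    \item[(i)] for $\varepsilon\in\{\varepsilon_n,\nu_n\}$, the constant $M_\varepsilon$ is valid in Equation~\ref{eq:lip} on the ball $d(\theta,\theta^\star)\le\varepsilon/M_\varepsilon^{1/2}$;
    \item[(ii)] the value $K=M_{\varepsilon_n}^{-1/2}$ is allowed in Assumption~\ref{ass:conc}.
\end{enumerate}
Appendix~\ref{app:additional} shows that the original statement is false without (i), and that (ii) is unnecessary for large $n$.

\begin{lemma}\label{lem:main}
Let Assumptions~\ref{ass:lip} and~\ref{ass:conc} hold, take $\tau\in[\underline\tau,\overline\tau]$, and set $\delta_n=\exp(-Cn\tau\varepsilon_n^2/M_{\varepsilon_n})$.
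With $\mathbb{P}$-probability at least $1-\delta_n-\nu_n$,
\begin{equation}\label{eq:main}
    \tv\big(f_{\hat\theta_n},\pred\big)\le\varepsilon_n+\delta_n+\nu_n .
\end{equation}
In particular, with $\mathbb{P}$-probability at least $1-2\max(\varepsilon_n+\delta_n,\nu_n)$,
\begin{equation}\label{eq:original}
    \tv\big(f_{\hat\theta_n},\pred\big)\le2\max(\varepsilon_n+\delta_n,\nu_n).
\end{equation}
\end{lemma}

The second assertion is Lemma 1 of \citet{mclatchie2025}.
The proof is in Appendix~\ref{app:main}, and their bound in expectation is deduced from it in Appendix~\ref{app:additional}.

\subsection{Interpretation}

The three terms in Equation~\ref{eq:main} are the Hellinger radius of the ball, the posterior mass outside it, and the error of the estimator.
The temperature appears only in $\delta_n$, which is largest at $\underline\tau$.
Both the bound and its probability are therefore uniform over $[\underline\tau,\overline\tau]$.
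As in the original statement, the exceptional set of data may depend on $\tau$.

The original proof converts total variation to squared Hellinger distance, applies Jensen's inequality to the mixture, bounds the two parts of the resulting integral, and takes square roots before recombining.
None of these steps is needed here, apart from the comparison of total variation with $h(\theta)$ at a single parameter value.
That route also incurs the loss seen in Section~\ref{sec:example}.
At its tightest it gives $\nu_n+(\varepsilon_n^2+2\delta_n)^{1/2}$, which exceeds the right-hand side of Equation~\ref{eq:original} when, for instance, $\varepsilon_n=\delta_n=\nu_n<1/8$.
The last lines of the original proof replace $\delta_n^{1/2}$ by $\delta_n$ and a sum by a maximum, so they establish the bound only after $C$ is halved and the leading constant is enlarged.
Lemma~\ref{lem:main} shows that the constants are nevertheless correct as stated.

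\subsection{Other posteriors and other radii}

The proof never uses the form of the posterior or of the estimator.
For any probability measure $\Pi$ on $\Theta$, any non-empty measurable set $A$ and any $\hat\theta\in\Theta$, the same lines give the deterministic inequality
\begin{equation}\label{eq:general}
    \tv\Big\{f_{\hat\theta},\int f_\theta\dt\Pi(\theta)\Big\}\le\sup_{\theta\in A}h(\theta)+\Pi(A^c)+h(\hat\theta).
\end{equation}
Lemma~\ref{lem:main} thus holds for every generalised Bayes posterior \citep{bissiri2016} satisfying Assumption~\ref{ass:conc}, which is the generality claimed by \citet{mclatchie2025}.
It also holds for temperatures that vary with $n$ and satisfy that assumption.

Equation~\ref{eq:general} relies on neither (i) nor (ii).
If Equation~\ref{eq:lip} holds with a constant $M$ on a fixed ball, then for every smaller radius $r$ and every $\hat\theta$ in the ball, it gives the bound $M^{1/2}\{r+d(\hat\theta,\theta^\star)\}+\Pi\{d(\theta,\theta^\star)>r\}$.
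The condition $M_{\nu_n}\ll\nu_n$, which fails for Euclidean $d$ in regular models with positive Fisher information, plays no part in this.

\section{Discussion}

Given concentration, the plug-in bound rests on one fact: an average of probabilities cannot fall far below a level that most of them reach.
The statistical work lies in verifying Assumption~\ref{ass:conc}, which is a hypothesis both here and in the original result.
Since Equation~\ref{eq:general} is deterministic, any concentration bound that holds for all temperatures simultaneously transfers at once to a temperature chosen from the data.
We have not revisited the Kullback--Leibler bound of \citet[Lemma 2]{mclatchie2025}, whose proof is independent of their main result.

\appendix
\section{Technical results}

\subsection{Main result}\label{app:main}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $A=\{\theta:d(\theta,\theta^\star)\le\varepsilon_n/M_{\varepsilon_n}^{1/2}\}$, so that $h\le\varepsilon_n$ on $A$ by Assumption~\ref{ass:lip}.
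By the two assumptions and a union bound, with probability at least $1-\delta_n-\nu_n$ we have both $\post(A^c)\le\delta_n$ and $h(\hat\theta_n)\le\nu_n$.
Fix such data and a measurable set $B$.

The Cauchy--Schwarz inequality gives Le Cam's familiar bound
\begin{equation*}
    |F_\theta(B)-F_{\theta^\star}(B)|\le\frac12\int\big|f_\theta^{1/2}-f_{\theta^\star}^{1/2}\big|\,\big(f_\theta^{1/2}+f_{\theta^\star}^{1/2}\big)\dt\lambda\le h(\theta),
\end{equation*}
because the second factor has $L^2$ norm at most $2$.
Applying this at $\theta\in A$ and at $\hat\theta_n$ shows that $F_\theta(B)\ge b$ on $A$, where $b=F_{\hat\theta_n}(B)-\varepsilon_n-\nu_n\le1$.
Therefore
\begin{equation*}
    P_n^{(\tau)}(B)\ge\int_AF_\theta(B)\dt\post(\theta)\ge b-b\,\post(A^c)\ge b-\delta_n .
\end{equation*}
By Equation~\ref{eq:tv}, this is Equation~\ref{eq:main}.
The second assertion follows because $\delta_n+\nu_n\le\varepsilon_n+\delta_n+\nu_n\le2\max(\varepsilon_n+\delta_n,\nu_n)$.
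\end{proof}

\subsection{Additional results}\label{app:additional}

Nothing below is needed for Lemma~\ref{lem:main}.
We first recover Lemma 3 of \citet{mclatchie2025}, with an explicit remainder in place of their $o(1)$.

\begin{lemma}
In the setting of Lemma~\ref{lem:main}, $\mathbb{E}\{\tv(f_{\theta^\star},\pred)\}\le\varepsilon_n+2\delta_n$, and $\delta_n\to0$.
\end{lemma}

\begin{proof}
Take $\hat\theta=\theta^\star$ in Equation~\ref{eq:general}, with $A$ as above.
The distance is at most $\varepsilon_n+\delta_n$ outside an event of probability at most $\delta_n$, and it never exceeds one.
Finally, $\delta_n\to0$ because $n\varepsilon_n^2/M_{\varepsilon_n}\to\infty$.
\end{proof}

\paragraph{Reading (i) is necessary.}
Suppose that $M_\varepsilon$ were only required to be valid on the ball of radius $\varepsilon$.
In the example of Section~\ref{sec:example}, take $d(\theta,\theta')=|\theta-\theta'|$, $C=\log2$, $\varepsilon_n=\nu_n=2^{-n^2}$, and $M_\varepsilon=\varepsilon^3$ for $\varepsilon<1$.
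Assumption~\ref{ass:lip} holds because a ball of radius below one contains only $\theta^\star$.
Also $n\varepsilon_n^2/M_{\varepsilon_n}\to\infty$, $M_{\nu_n}/\nu_n\to0$, and $\hat\theta_n=\theta^\star$ almost surely.
The set $\{d(\theta,\theta^\star)>K\varepsilon_n\}$ is empty if $K\varepsilon_n\ge1$, and otherwise has posterior mass $w\le2^{-n\tau}\le\exp(-Cn\tau\varepsilon_n^2K^2)$.
So Assumption~\ref{ass:conc} holds for every $K>0$.
Yet $2\max(\varepsilon_n+\delta_n,\nu_n)=O(2^{-n^2})$, whereas $\tv(f_{\hat\theta_n},\pred)=w/2\ge2^{-n\tau}/4$.
Equation~\ref{eq:original} would then fail almost surely for all large $n$.

\paragraph{Reading (ii) is unnecessary for large $n$.}
Suppose that Assumption~\ref{ass:conc} is available only for $K\ge K_0$, with $K_0$ fixed.
If $M_{\varepsilon_n}^{-1/2}\ge K_0$, the proof is unchanged.
Otherwise take $A=\{\theta:d(\theta,\theta^\star)\le K_0\varepsilon_n\}$.
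Since $\exp(-Cn\tau\varepsilon_n^2K_0^2)\le\delta_n$, we still have $\post(A^c)\le\delta_n$ with probability at least $1-\delta_n$.
Since $M_{\nu_m}\to0$, we may fix $m$ with $M_{\nu_m}\le K_0^{-2}$.
Once $n$ is so large that $K_0\varepsilon_n\le\nu_m$, Equation~\ref{eq:lip} with $\varepsilon=\nu_m$ gives $h\le\varepsilon_n$ on $A$.
These are the only two properties of $A$ that the proof uses, so Lemma~\ref{lem:main} holds with the same constants.

\end{document}
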